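# Exact finite-entanglement scaling exponents for ferromagnetic chains with type-B Goldstone modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a charge-conserving infinite matrix product state of bond dimension $\chi$ can approximate the ground states of a ferromagnetic chain with type-B Goldstone modes. For a symmetry group of rank $R$, the least excess energy density is of exact order $\chi^{-\max(6/R,\,7/4)}$. For $R\le3$, every optimal state is homogeneous and has entanglement entropy $S=\ln\chi+O(1)$. For $R\ge4$, every optimal state separates into polarized domains. For $R\le3$ we also construct states of optimal order with $S=(R/4)\ln\xi+O(1)$ and $\xi\asymp\chi^{4/R}$. This derives a scaling relation proposed by Zhou *et al.*, fixes its exponent $\kappa$, and shows that its prefactor counts the rank, which need not equal the number of Goldstone modes. The examples include the spin-$J$ Heisenberg, SU($N$) and SO(4) ferromagnets.

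## I. Introduction

An infinite matrix product state (iMPS) approximates a gapless chain only up to a length set by its bond dimension $\chi$. At conformal critical points this is described by finite-entanglement scaling, in which the correlation length grows as $\xi\sim\chi^\kappa$ and the central charge fixes $\kappa$ [1].

Ferromagnets fall outside that theory. They break a continuous symmetry with $N_B$ type-B Goldstone modes (GMs) [2], and their ground states of fixed charge have a logarithmic block entropy [3–5]. In charge-conserving simulations of the spin-1/2 chain, Chen *et al.* [6] found a half-chain entropy close to $\frac12\ln\xi_u$, where $\xi_u$ is the correlation length in the neutral sector. Zhou, Dai, Shi, McCulloch and Batchelor [7] then proposed

$$S=\frac{N_B}{2z}\ln\xi+\text{const},\qquad \xi_u\sim\xi^{1/z},\tag{1}$$

with $z$ the dynamical critical exponent. They supported Eq. (1) by a scaling argument and by simulations of three models with $z=2$ and $N_B\le2$. They did not derive $\kappa$ or the dependence of the energy on $\chi$.

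Related analytical work addresses different questions. Exact matrix product representations are known for the ground states of finite ferromagnetic chains [8]. Symmetry is known to enforce a minimal entanglement [9], and symmetric states can approach the energy density of a symmetry-broken state [10]. We know of no earlier determination of the optimal energy at given $\chi$ for these chains.

Here we prove matching upper and lower bounds on that energy for an arbitrary compact semisimple group, and we identify the structure of the optimal states. The proofs are in Sections A–E of the Supplementary Material (SM). No simulations are used.

## II. Finite-entanglement scaling for scale-invariant states

Let $G$ be a compact connected semisimple Lie group of rank $R$. Each site carries an irreducible representation $V_\lambda$, with highest weight $\lambda$, on which the Lie algebra acts faithfully. The Hamiltonian is

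$$\mathscr H=\sum_jh_{j,j+1},\qquad h\ge0,\qquad \ker h=V_{2\lambda},\tag{2}$$

with $h$ invariant under $G$. The ground-state energy is zero, and these ferromagnets have $z=2$.

We fix an orthonormal basis $|s\rangle$ with weights $\mu_s\in\mathbb R^R$. We write $\Lambda$ for the root lattice and $\Delta$ for the convex hull of the weights. The *coherent states* [11] are the vectors in the $G$-orbit of the highest weight ray. This orbit has complex dimension $N_B$.

The *filling* $f$ is the mean weight per site. We take $f$ in the interior of $\Delta$ and choose a unit cell of $p$ sites with $p(f-\lambda)\in\Lambda$. We assume that $f$ is *regular*: in every coherent state of mean weight $f$, the Cartan generators have a nonsingular covariance matrix. This can fail only on finitely many hyperplanes.

We consider iMPS with the Cartan symmetry $\mathrm U(1)^R$ built in, as in Ref. [7]. The bond spaces are $p$-periodic, have dimension at most $\chi$, and are graded by a charge $x\in\mathbb R^R$. The matrix $A_j^s$ maps bond $j-1$ to bond $j$ and adds $\eta_s=\mu_s-f$ to the charge. There are density matrices $\varrho_j$, block diagonal in the charge, such that

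$$\sum_sA_j^{s\dagger}A_j^s=1,\qquad \sum_sA_j^s\varrho_{j-1}A_j^{s\dagger}=\varrho_j .$$

Let $S$ be the entropy of any one $\varrho_j$. For an injective iMPS this is the entanglement entropy of the semi-infinite chain.

Expectation values are averaged over the unit cell. We put $e=\langle h_{j,j+1}\rangle$ and let $e_\chi$ be the infimum of $e$ over this class. Positive constants $c,C$ do not depend on $\chi$, and $\asymp$ means equality up to such constants for large $\chi$.

**Theorem 1.** *The optimal energy density satisfies*

$$e_\chi\asymp\chi^{-\alpha},\qquad \alpha=\max\left(\frac6R,\frac74\right).\tag{3}$$

*The same holds if only injective iMPS are allowed.*

We call a sequence of iMPS *near-optimal* if $e=O(\chi^{-\alpha})$. This includes every sequence of exact minimizers. Let $\Pi_n$ project onto the ground space $V_{n\lambda}$ of $n$ contiguous sites. Let $n_*$ be the largest $n$ with $\langle\Pi_n\rangle\ge1/2$, so that $n_*$ is the length over which the iMPS looks like a ground state.

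**Theorem 2.** *Take any near-optimal sequence, and blocks of $n$ sites with $n\to\infty$ and $n\le\chi^{3/4}$.*

*(i) If $R\le3$, the weight per site in the block converges in probability to $f$. Moreover, $n_*\asymp\chi^{2/R}$ and*

$$S=\ln\chi+O(1)=\frac R2\ln n_*+O(1).\tag{4}$$

*The connected two-point function of the generators stays above a positive constant up to distances $c\chi^{3/R}$.*

*(ii) If $R\ge4$, the distance from the weight per site in the block to the set of vertices of $\Delta$ converges in probability to zero.*

The transfer matrix splits into sectors labeled by $q\in\Lambda$. Following Ref. [7], we obtain $\xi_q$ from the spectral radius in sector $q\ne0$ and put $\xi=\max_q\xi_q$. The length $\xi_u$ comes from the second largest eigenvalue, in modulus, of the sector $q=0$.

**Theorem 3.** *For every $R$, the injective iMPS given in Eq. (C1) of the SM satisfy*

$$e\le C\chi^{-6/R},\qquad \xi\asymp\chi^{4/R},\qquad \xi_u\asymp\chi^{2/R}.\tag{5}$$

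*For $R\le3$ they are near-optimal, and therefore*

$$S=\frac R4\ln\xi+O(1)=\frac R2\ln\xi_u+O(1).\tag{6}$$

## III. Illustrative examples

Up to an additive constant and a rescaling, the three models of Ref. [7] have the form (2):

- The spin-$J$ Heisenberg ferromagnet has $h=J^2-\mathbf S_1\cdot\mathbf S_2$.
- The SU($N$) ferromagnet has $h=1-W$, where $W$ exchanges the two sites. Ref. [7] treats $N=3$.
- The SO(4) spin-orbital model has $h=(\zeta+\frac14)^2-(\zeta+\mathbf S_1\cdot\mathbf S_2)(\zeta+\mathbf T_1\cdot\mathbf T_2)$. We allow any $\zeta>1/4$, including the rescaled limit $\zeta\to\infty$.

In these models a coherent state with mean in the interior of $\Delta$ occupies every weight. Hence all interior fillings are regular. The exponents are listed below, with $\kappa$ taken from Theorem 3.

| Model | $R$ | $N_B$ | $\alpha$ | $\kappa$ |
|---|---|---|---|---|
| Spin-$J$ Heisenberg | 1 | 1 | 6 | 4 |
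| SU(3), SO(4) | 2 | 2 | 3 | 2 |
| SU(4) | 3 | 3 | 2 | 4/3 |
| SU($N$), $N\ge5$ | $N-1$ | $N-1$ | 7/4 | (phase separated) |
| SU(3), adjoint representation | 2 | 3 | 3 | 2 |

In the first two rows, Eqs. (5) and (6) reproduce Eq. (1) and the slope reported in Ref. [6].

The last row separates $R$ from $N_B$. There Eq. (1) predicts the slope $3/4$, while Eq. (6) gives $1/2$. For exact minimizers, Eqs. (1) and (4) would give $\xi\asymp\chi^{4/3}$, yet Theorem 2 shows that their correlations persist to distances of order $\chi^{3/2}$.

## IV. Origin of the exponents

This section is an informal guide to the proofs.

In a ground state of fixed charge, the bond charge locally performs a random walk in $R$ dimensions. An iMPS must keep this walk on about $\chi$ points, that is, within a width $w\sim\chi^{1/R}$. The confinement is felt after $w^2$ sites, which gives $\xi_u\sim w^2$. A block of $n$ sites stays close to its ground space while $n^3e\ll1$, which gives $e\sim w^{-6}$. Two walks whose starting charges differ by one unit can be distinguished from their steps only after $w^4$ sites, which gives $\xi\sim w^4$.

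A competing state runs through polarized domains of length of order $\chi$. The bond charge then drifts along a one-dimensional curve and fluctuates only inside the domain walls. A wall of length $b$ costs energy $1/b$ and needs a transverse width $b^{1/3}$, hence $b^{4/3}$ bond states. Taking $b\sim\chi^{3/4}$ gives $e\sim\chi^{-7/4}$, which is lower than $\chi^{-6/R}$ when $R\ge4$.

## V. Summary

We have found the exact variational exponent for charge-conserving iMPS in the ferromagnets (2). The relevant integer is the rank of the imposed symmetry, and the global optimum is homogeneous only up to rank three.

Theorems 1 and 2 cover exact minimizers. The transfer-matrix exponents in Theorem 3 are proved for an explicit near-optimal family. We have not proved them for exact minimizers, where subleading eigenvalues might be carried by bond states of very small weight. We make no claim about models with $z\ne2$, or about whether a given algorithm reaches the global optimum.

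# Supplementary Material

## A. Local consequences of a small energy density

Replace the bond spaces by their direct sum, with $\varrho=p^{-1}\bigoplus_j\varrho_j$. This gives a one-site invariant iMPS whose expectation values are the cell averages. Its set $\Omega$ of bond charges has $|\Omega|\le p\chi$.

Diagonalize $\varrho$ with vectors $|i\rangle$ of definite charge and eigenvalues $r_i$. A block of $n$ sites is described by the unit vector

$$\Psi=\sum_{i,s_1,\dots,s_n}\sqrt{r_i}\,|i\rangle\otimes|s_1\dots s_n\rangle\otimes A^{s_n}\cdots A^{s_1}|i\rangle .$$

Let $x_0$ be the charge of the first factor, and put $x_j=x_0+\eta_{s_1}+\dots+\eta_{s_j}$. These commuting observables form a stationary process with values in $\Omega$. We write $\pi$ for the law of $x_j$, and $1_E$ for the projector of an event $E$.

Put $a=\max_s|\eta_s|$. A path with steps of size at most $a$ that joins points at distance $L$ visits at least $L/a$ distinct points, as one sees by erasing loops.

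### 1. Energy estimates

Let $T^k$ be orthonormal generators of $G$, and put $h^0=|\lambda|^2-\sum_kT^k\otimes T^k$. In terms of the quadratic Casimir operator,

$$2\sum_{i<j\le n}h^0_{ij}=\mathrm{Cas}(n\lambda)-\mathrm{Cas}_{\rm total}.$$

Consider a component of $V_\lambda^{\otimes n}$ with highest weight $\mu\ne n\lambda$, and let $\rho$ be the Weyl vector. On this component the right side equals

$$n(n\lambda-\mu,\lambda)+(n\lambda-\mu,\mu+2\rho)\ge cn.$$

Indeed, the second term is nonnegative, and $(\lambda-\mu_s,\lambda)>0$ for each weight $\mu_s\ne\lambda$. Thus $\sum_{i<j}h^0_{ij}\ge cn(1-\Pi_n)$.

Both $h^0$ and $1-W$ vanish on $V_{2\lambda}$, so both are at most $Ch$. A product of $m$ adjacent exchanges moves $\Psi$ by at most $Cm\sqrt e$ in norm, by telescoping. This is the moving-particle argument [12]. It gives

$$\langle h^0_{ij}\rangle+\langle1-W_{ij}\rangle\le C|i-j|^2e,\qquad \langle1-\Pi_n\rangle\le Cn^3e.\tag{A1}$$

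### 2. Weight frequencies

For a block $I$, let $\nu_I(\mu)$ be the fraction of its sites with weight $\mu$. We measure distances between such distributions in $\ell^1$. Put $u(\nu)=\sum_\mu\nu(\mu)(\mu-f)$ and $u_I=u(\nu_I)$.

**Lemma 1.** *If $I,I'$ have lengths at least $m$ and lie in an interval of length $n$, then $\mathbb E|\nu_I-\nu_{I'}|^2\le C(m^{-1}+n^2e)$.*

*Proof.* Compare both blocks with a third block of length $m$ just outside the interval, and write $\nu_I$ as an average over $m$-element subsets of $I$. It then suffices to treat two disjoint sets of $m$ sites, which we pair up.

For pair $i$, let $X_i$ be the difference of its two indicators of the weight $\mu$, and let $Q_i$ be its antisymmetric projector. Since $X_i$ is odd under exchange, $X_i=B_i+B_i^\dagger$ with $B_i=(1-Q_i)X_iQ_i$. By Eq. (A1), $\|B_i\Psi\|\le Cn\sqrt e$. Operators on different pairs commute, so

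$$\Big\|\sum_iB_i\Psi\Big\|^2\le Cm^2n^2e,\qquad \Big\|\sum_iB_i^\dagger\Psi\Big\|^2\le m+\sum_{i\ne k}|\langle B_k^\dagger B_i\rangle|\le m+Cm^2n^2e .$$

Dividing by $m^2$ proves the claim. ∎

Let $\mathcal P$ be the compact set of weight distributions of coherent states. In a block $I$ of even length $\ell$, pair site $i$ with site $i+\ell/2$. Call $I$ *typical* if $\nu_I$ is within $\varepsilon$ of $\mathcal P$ and, for all $\mu\ne\mu'$, at least $[\nu_I(\mu)\nu_I(\mu')-\varepsilon]\ell$ pairs carry the weights $\{\mu,\mu'\}$.

**Lemma 2.** *For fixed $\varepsilon>0$, we have $\|1_{\rm atypical}\Pi_\ell\|^2\le C/\ell$ and $\Pr(I\text{ is atypical})\le C(\ell^{-1}+\ell^3e)$.*

*Proof.* By Schur's lemma, $\Pi_\ell$ is $\dim V_{\ell\lambda}$ times the average of $|\phi\rangle\langle\phi|^{\otimes\ell}$ over coherent states $\phi$. The dimension is polynomial in $\ell$. In each $\phi^{\otimes\ell}$, the block is atypical with probability at most $C\exp(-c\ell)$, by Hoeffding's inequality. This bounds $\mathrm{Tr}(1_{\rm atypical}\Pi_\ell)$ and proves the first claim. The second follows from Eq. (A1). ∎

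Let $\mathcal V=\{v-f: v\text{ is a vertex of }\Delta\}$.

**Lemma 3.** *For every small $\delta>0$ there are $\gamma,\varepsilon>0$ such that each $\nu$ within $2\varepsilon$ of $\mathcal P$ has the following properties.*

*(a) If $|u(\nu)|\le2\delta$, then $\nu\ge\gamma$ on $R+1$ affinely independent weights.*

*(b) If $R\ge2$ and $u(\nu)$ is farther than $\delta$ from $\{0\}\cup\mathcal V$, then there are weights $\mu\ne\mu'$ with $\nu(\mu),\nu(\mu')\ge\gamma$ and $\mathrm{dist}(u(\nu),\mathbb R(\mu-\mu'))\ge\gamma$.*

*Proof.* Part (a) follows from regularity and compactness.

For (b), we use two standard facts [11]. A coherent weight vector has a vertex of $\Delta$ as its weight. Also, multiplying the components of a coherent state by $\exp(y\cdot\mu_s)$, with $y\in\mathbb R^R$, and normalizing gives a coherent state. We call this *tilting*.

By compactness, it suffices to show that a coherent state with $u\notin\{0\}\cup\mathcal V$ occupies two weights whose difference is not parallel to $u$. Otherwise its occupied weights, of which there are at least two, lie on a line through $f$. Tilting along this line to $\pm\infty$ shows that the two outermost weights are vertices. The interior point $f$ lies strictly between them, so some finite tilt has mean $f$. Its covariance matrix has rank one, which contradicts regularity. ∎

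We take $\delta$ below one quarter of the smallest distance between points of $\{0\}\cup\mathcal V$. We then shrink $\varepsilon$ so that $\varepsilon\le\min(\gamma/2,\gamma^2/8,\delta/a)$. Constants may depend on $\delta$.

## B. The lower bound and the structure of near-optimal states

### 1. Charge fluctuations and drift

Call a block *good* if it is typical and $|u_I|\le2\delta$.

**Lemma 4.** *Let $x$ be the charge on the middle bond of a block of even length $\ell$. For every $X\subset\Omega$,*

$$\|1_{x\in X}1_{\rm good}\Pi_\ell\Psi\|^2\le C|X|\ell^{-R/2},\qquad \Pr(x\in X,\ \text{good})\le C(|X|\ell^{-R/2}+\ell^3e).$$

*Proof.* The vector $1_{\rm good}\Pi_\ell\Psi$ is invariant under the exchange of each pair. Condition on the entering charge and on the unordered weights of all pairs. The orientations of the pairs are then independent fair coins.

By Lemma 3(a), $x$ contains $R$ independent binomial variables in linearly independent directions, each with at least $c\ell$ trials. Each value of $x$ therefore has conditional probability at most $C\ell^{-R/2}$. This proves the first bound, and Eq. (A1) gives the second. ∎

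**Lemma 5.** *Let $R\ge2$ and $b=\lceil K\chi^{3/4}\rceil$, with $K$ a large constant. Put $D=e\chi^{3/2}+\chi^{-1/2}$. A block $I$ of length $b$ satisfies*

$$\Pr\big(\mathrm{dist}(u_I,\{0\}\cup\mathcal V)>\delta\big)\le CD.$$

*Proof.* Take an even $\ell\asymp\chi^{1/2}$, and let $I_j$ be the block of length $\ell$ centered on bond $j$ of $I$. By Lemmas 1 and 2, for each $j$,

$$\Pr\big(I_j\text{ is atypical, or }|\nu_{I_j}-\nu_I|>\varepsilon\big)\le CD.\tag{B1}$$

In particular, $\nu_I$ is within $2\varepsilon$ of $\mathcal P$ except with probability $CD$. By Lemma 3(b), it remains to fix $\mu\ne\mu'$ and bound the probability of the event

$$E=\{\nu_I(\mu),\nu_I(\mu')\ge\gamma,\ \ \mathrm{dist}(u_I,\mathbb R(\mu-\mu'))\ge\gamma\}.$$

Call a line parallel to $\mu-\mu'$ *thin* if it contains at most $\gamma\sqrt\ell/12$ points of $\Omega$. At most $C\chi^{3/4}$ such lines are not thin. Let $E_j$ be the event that $x_j$ lies on a thin line and at least $\gamma^2\ell/8$ pairs of $I_j$ carry $\{\mu,\mu'\}$.

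For each pair of $I_j$, consider the unitary that exchanges its sites if it carries $\{\mu,\mu'\}$ and does nothing otherwise. Let $\Pi'\ge\Pi_\ell$ project onto the vectors fixed by all these unitaries. The unitaries move $x_j$ only along its line, so $1_{E_j}$ commutes with $\Pi'$.

A fair binomial variable with $m$ trials has no atom larger than $m^{-1/2}$. Hence $\|1_{x_j\in\Omega}\Pi'1_{E_j}\|^2\le1/4$. In the state $\Psi$, however, $x_j\in\Omega$ with certainty. Therefore

$$\|1_{E_j}\Psi\|=\|1_{x_j\in\Omega}1_{E_j}\Psi\|\le\tfrac12\|1_{E_j}\Psi\|+\|(1-\Pi')\Psi\|,$$

and $\Pr(E_j)\le C\ell^3e\le CD$.

On $E$, the path moves a distance at least $\gamma b$ orthogonally to $\mu-\mu'$, so it visits at least $\gamma b/a$ distinct lines. For large $K$, at least half of these are thin. At each bond $j$ on a thin line, either $E_j$ or the event in Eq. (B1) occurs. Counting these bonds and taking expectations gives $(\gamma b/2a)\Pr(E)\le CbD$. ∎

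Put $\omega=e\chi^{7/4}+\chi^{-1/4}$ for $R\ge2$, and $\omega=e\chi^2+\chi^{-1/4}$ for $R=1$.

**Lemma 6.** *Every block $I$ of length $n$ satisfies $\Pr(|u_I|>2\delta)\le C(\omega+n^{-1}+n^2e)$.*

*Proof.* Since $|\Omega|\le p\chi$, the charge never changes by more than $ap\chi$. For $R=1$, we use that a block of length $\lceil ap\chi/\delta\rceil$ has $|u|\le\delta$, and apply Lemma 1.

For $R\ge2$, take $N=\lceil K'\chi^{1/4}\rceil$ consecutive blocks of length $b$. By Lemmas 1 and 5, the following holds except with probability $CND\le C\omega$: each block has $u$ within $\delta$ of $\{0\}\cup\mathcal V$, and adjacent values of $u$ differ by at most $\delta$. In that case all $N$ values are near the same point.

If this point belonged to $\mathcal V$, the charge would change by at least $cNb$, which exceeds $ap\chi$ for large $K'$. So a block of length $b$ has $|u|\le\delta$ except with probability $C\omega$. Lemma 1 transfers this to $I$. ∎

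Lemmas 2, 4 and 6 combine to give, for every $X\subset\Omega$ and every even $\ell$,

$$\pi(X)\le C\big(|X|\ell^{-R/2}+\ell^3e+\ell^{-1}+\omega\big).\tag{B2}$$

### 2. The lower bound in Theorem 1

Take $X=\Omega$ and $\ell\asymp\chi^{2/R}$, with $\ell$ large enough that the first term of Eq. (B2) contributes at most $1/2$. For large $\chi$, the terms $\ell^{-1}$ and $\chi^{-1/4}$ are negligible. What remains is $c\le e\chi^\alpha$. Injectivity was not used.

### 3. Proof of Theorem 2(i)

For a near-optimal sequence with $R\le3$, we have $\omega\le C\chi^{-1/4}$. Convergence to $f$ follows from Lemma 6, since $\delta$ can be arbitrarily small.

For the entropy, put $X_t=\{x:\pi(x)\ge t\}$, so that $|X_t|\le\pi(X_t)/t$. Choose $\ell\asymp t^{-2/R}$ so that the first term of Eq. (B2) contributes at most $\pi(X_t)/2$. Then

$$\pi(X_t)\le C\big[(t\chi)^{-6/R}+t^{2/R}+\chi^{-1/4}\big].$$

The Shannon entropy of $\pi$ is thus at least

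$$\int_{1/\chi}^1[1-\pi(X_t)]\,\frac{dt}t\ge\ln\chi-C.$$

The entropy of $\varrho$ is at least this large, and it equals $\ln p$ plus the average entropy of the $\varrho_j$. Each $\varrho_j$ has entropy at most $\ln\chi$. Hence each has entropy $\ln\chi+O(1)$.

Equation (A1) gives $n_*\ge c\chi^{2/R}$. For the converse, note that $u_I$ commutes with $\Pi_\ell$ and that $1_{x\in\Omega}\Psi=\Psi$. Therefore

$$\langle\Pi_\ell\rangle\le\|1_{x\in\Omega}1_{\rm good}\Pi_\ell\Psi\|+\|1_{\rm atypical}\Pi_\ell\|+\Pr(|u_I|>2\delta)^{1/2}.$$

If $\ell$ is a large constant times $\chi^{2/R}$, Lemmas 2, 4 and 6 bound this by $1/4+o(1)$. Since $\langle\Pi_n\rangle$ decreases with $n$, we obtain $n_*\le C\chi^{2/R}$.

Finally, the connected two-point function at distance $r$, summed over the generators, is $|\lambda|^2-|f|^2-\langle h^0_{0r}\rangle$. We have $|f|<|\lambda|$, and Eq. (A1) bounds the last term by $Cr^2\chi^{-6/R}$. ∎

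### 4. Proof of Theorem 2(ii)

Now $e\le C\chi^{-7/4}$, so $D\to0$. Take an even $\ell\asymp\chi^{0.55}$. Since $R\ge4$, both $\chi\ell^{-R/2}$ and $\ell^3e$ tend to zero. By Lemmas 2 and 4, a block of length $\ell$ is typical but not good, with probability tending to one. It then has $|u|>2\delta$.

By Lemma 1, a block of length $b$ has $|u|>\delta$ with probability tending to one. Lemma 5 then places its $u$ within $\delta$ of $\mathcal V$. Lemma 1 transfers this to the blocks in the theorem, and $\delta$ is arbitrary. ∎

## C. Homogeneous states from a confined random walk

We take the square root of a Markov chain, as in the correspondence between classical measures and tensor network states [13]. For a large width $w$, put

$$d(x)=\frac{w^2-|x|^2}w,\qquad F(x)=\max(d(x),0)^8.$$

Let $\eta$ be a bounded, centered random step. Write $\sigma^2=\mathbb E|\eta|^2$, and assume $\mathbb E(y\cdot\eta)^2\ge c\sigma^2$ for all unit vectors $y$. For $|x|<w$, define

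$$Z(x)=\mathbb EF(x+\eta),\qquad \Gamma=\frac FZ,\qquad P(x,x+\eta)=\Pr(\eta)\frac{F(x+\eta)}{Z(x)}.$$

**Lemma 7.** *With $d=d(x)$, and with constants uniform in $\sigma$:*

*(a) $\Gamma(x)\le1+Cw^{-2}$.*

*(b) $\sum_yP(x,y)d(y)^{-6}\le d^{-6}-c\sigma^2d^{-6}(1+d)^{-2}+C\sigma^2w^{-8}$.*

*(c) If $d$ exceeds a large constant, then $|\Gamma-1|\le Cd^{-2}$ and $|\nabla\Gamma|\le Cd^{-3}$.*

*Proof.* Put $t=-(2x\cdot\eta+|\eta|^2)/(wd)$ and $Y=\max(1+t,0)$. Then $Z/F=\mathbb EY^8$ and $\mathbb Et=-\sigma^2/(wd)$. With $m(t)=\min(t^2,|t|)$, we have for all real $t$

$$Y^8-1-8t\ge c\,m(t),\qquad Y^8-Y^2-6t\ge c\,m(t).$$

The first inequality follows from convexity. For the second, when $t\ge-1$, use $Y^6-1\ge6t$ to get the lower bound $6t^2(2+t)$. The case $t<-1$ is immediate.

If $|x|\ge w/2$, the covariance assumption gives $\mathbb Em(t)\ge c\sigma^2/[d(1+d)]$. This exceeds any prescribed multiple of $|\mathbb Et|$ when $d\le c_1w$, with $c_1$ small. When $d>c_1w$, we have $|\mathbb Et|\le C\sigma^2w^{-2}$. Part (a) follows.

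For (b), put $g=\mathbb E(Y^8-Y^2-6t)\ge0$. The left side equals

$$d^{-6}\frac{\mathbb EY^2}{\mathbb EY^8}=d^{-6}\left(1-\frac{g+6\,\mathbb Et}{\mathbb EY^8}\right).$$

For $d>c_1w$, this is at most $d^{-6}+C\sigma^2w^{-8}$, and the negative term in (b) is absorbed by enlarging $C$. For $d\le c_1w$, we have $g+6\,\mathbb Et\ge g/2$ and $\mathbb EY^8\le C(1+g)$. Moreover $g/(1+g)\ge c\sigma^2(1+d)^{-2}$. This proves (b).

For (c), expand $\mathbb E(1+t)^8$. The term $\mathbb Et$ and each term $\mathbb Et^k$ with $k\ge2$ are $O(d^{-2})$, with gradient $O(d^{-3})$, because $d\le w$. ∎

Given coherent states $\phi_j=\sum_s\phi_{j,s}|s\rangle$, let the step at site $j$ be the measured weight minus its mean in $\phi_j$. Denote its value on $|s\rangle$ by $\eta_{j,s}$. We define the isometric tensors

$$A_j^s|x\rangle=\phi_{j,s}\sqrt{\frac{F(x+\eta_{j,s})}{Z_j(x)}}\;|x+\eta_{j,s}\rangle .\tag{C1}$$

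The bond label follows the chain $P$. If the chain is stationary or starts at $0$, Lemma 7(b) and $d\le w$ give

$$\mathbb E\,d(x_j)^{-6}\le Cw^{-6}\quad\text{for all }j.\tag{C2}$$

**Lemma 8.** *In these states, $\langle h_{j,j+1}\rangle\le C(w^{-6}+\|\phi_{j+1}-\phi_j\|^2)$.*

*Proof.* The bond density matrix is diagonal, so we may condition on the entering label $x$. The amplitude of $|s,s'\rangle$ with outgoing label $y$ is

$$\phi_{j,s}\phi_{j+1,s'}\sqrt{\Gamma_{j+1}(x+\eta_{j,s})}\,\sqrt{F(y)/Z_j(x)}.$$

Suppose $d(x)$ exceeds a large constant. Replace $\Gamma_{j+1}(x+\eta_{j,s})$ by $\Gamma_{j+1}(x)$, and replace $\phi_{j+1}$ by $\phi_j$. By Lemma 7(c), the vector changes by at most $C(d(x)^{-3}+\|\phi_{j+1}-\phi_j\|)$.

For each $y$, the new vector is a multiple of a fixed-charge component of $\phi_j\otimes\phi_j$. It lies in $V_{2\lambda}$, so $h$ annihilates it. For the remaining $x$, we use $\|h\|\le Cd(x)^{-6}$. Averaging with Eq. (C2) finishes the proof. ∎

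Coherent states form a connected analytic manifold that spans $V_\lambda$, so some coherent state occupies every weight. Tilting it gives a coherent state $\phi$ with the same support and mean $f$.

The iMPS of Theorem 3 is Eq. (C1) with $\phi_j=\phi$ and with bond labels $\{x\in j(\lambda-f)+\Lambda:|x|<w\}$. It has period $p$ and $\chi\asymp w^R$. Lemma 8 gives $e\le Cw^{-6}$.

## D. The two correlation lengths

The free walk with steps $\eta$ is centered and has finite range, and its step differences generate $\Lambda$. We use two standard consequences of the local central limit theorem and the invariance principle [14].

- Its $n$-step probabilities are at most $Cn^{-R/2}$.
- Fix $\theta>0$. Let $n$ be large with $n\le w^2$, and let $x,y$ lie in compatible cosets, with $d(x),d(y)\ge\theta w$ and $|x-y|\le3\sqrt n$. Then the walk goes from $x$ to $y$ in $n$ steps, within $\{d\ge\theta w/2\}$, with probability at least $c_\theta n^{-R/2}$.

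The probability of a path under $P$ is its free probability multiplied by

$$\frac{F(x_n)}{F(x_0)}\prod_{j=0}^{n-1}\Gamma(x_j).\tag{D1}$$

By Lemma 7(c), this factor is of order one on the paths just described.

### 1. The neutral sector

In this sector the transfer matrix is $P$. Start the chain at any point and put $y_j=\mathbb Ed(x_j)^{-6}$. Near the boundary an inward step has positive probability, so $Z\ge c$ everywhere. Hölder's inequality then gives $y_j\le\sup Z^{-3/4}\le C$ for $j\ge1$.

As a function of $y=d^{-6}$, the quantity $d^{-6}(1+d)^{-2}$ is comparable to the convex function that equals $y^{4/3}$ for $y\le1$ and $(4y-1)/3$ for $y\ge1$. Lemma 7(b) and Jensen's inequality give

$$y_{j+1}\le y_j-cy_j^{4/3}+Cw^{-8},\qquad\text{hence}\qquad y_j\le C(j^{-3}+w^{-6}).$$

After about $w^2$ steps, the chain is therefore in $\{d\ge\theta w\}$ with probability at least $1/2$, for a fixed $\theta$. By Eq. (D1), there is a multiple $n\asymp w^2$ of $p$ with

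$$P^n(x,y)\ge cw^{-R}\tag{D2}$$

for every $x$ and every $y$ in the same coset with $|y|\le w/2$. This is Doeblin's condition. The chain mixes geometrically on the scale $w^2$, and $\xi_u\le Cw^2$.

For the opposite bound, Eq. (D1) gives $\mathrm{Tr}P^{4m}\ge cw^Rm^{-R/2}$ whenever $m$ is a large multiple of $p$ and $4m\le w^2$. Choose $m\asymp w^2$ small enough that this trace is at least $2$. Let $1=\tau_1,\tau_2,\dots$ be the eigenvalues of $P^m$, in order of decreasing modulus.

The matrix $P^m$ is similar to the matrix with entries $F(x)P^m(x,y)/F(y)$. By Lemma 7(a), these entries are at most $C$ times the free transition probabilities. Schur's inequality gives $\sum_i|\tau_i|^2\le Cw^Rm^{-R/2}\le C$. Hence

$$1\le\sum_{i\ge2}|\tau_i|^4\le C|\tau_2|^2,$$

and $\xi_u\ge cw^2$.

### 2. The charged sectors

On the matrix units $|x\rangle\langle x+q|$, the transfer matrix has nonnegative entries

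$$K_q(x,x+\eta)=\sqrt{P(x,x+\eta)\,P(x+q,x+q+\eta)}.$$

A row sum of $K_q^n$ is therefore $\sum\sqrt{\mathbb P_x\mathbb P_{x+q}}$, where $\mathbb P_x$ is the law of the first $n$ steps of the chain started at $x$.

Consider the statistic $n^{-1}\sum_{j=1}^n(x_j-x_0)$, which depends only on the steps. Let $\bar x$ be the stationary mean of the label. By Eq. (D2) and $|x_j|<w$, the statistic differs from $\bar x-x_0$ by at most $Cw^4/n$ in mean square.

Take $n$ to be a large constant times $w^4$. For every $q\in\Lambda\setminus\{0\}$, some event then has probability at least $0.99$ under $\mathbb P_x$ and at most $0.01$ under $\mathbb P_{x+q}$. By the Cauchy–Schwarz inequality, every row sum is at most $0.2$. Thus $\xi_q\le Cw^4$, uniformly in $q$.

For a lower bound, fix $q\ne0$. Let $P'$ be the stationary chain of width $w'=w-C_q$, with $C_q$ a large constant, and let $d'$ be its function $d$. Apply Jensen's inequality to the sum over paths, weighted by $P'$. It gives

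$$\xi_q^{-1}\le\tfrac12\,\mathbb E'\big[\mathrm{KL}(P'_x\|P_x)+\mathrm{KL}(P'_x\|P_{x+q})\big],$$

where $P_x$ is the law of one step from $x$ and KL is relative entropy.

Both $d(x)$ and $d(x+q)$ equal $d'(x)+O(1)$, and both exceed a large constant. Hence $P_x$ and $P_{x+q}$ give each step probability at least $c$, and both relative entropies are bounded.

When $d'(x)$ is large, the gradients of $\ln d'(x)$, $\ln d(x)$ and $\ln d(x+q)$ differ by $O(d'^{-2})$. The log-likelihood ratios then vary by $O(d'^{-2})$ over the possible steps. So both relative entropies are $O(d'^{-4})$. Equation (C2) gives $\xi_q^{-1}\le Cw^{-4}$, and therefore $\xi\asymp w^4$.

### 3. Completion of the proof of Theorem 3

Every label with $|x|>w/2$ can be reached in one step from a label of smaller norm. Together with Eq. (D2), this shows that the stationary law has full support. We have also shown that $1$ is a simple eigenvalue of the transfer matrix and the only one of unit modulus. The iMPS is thus injective [15].

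Equation (5) follows from $\chi\asymp w^R$. For $R\le3$, the states are near-optimal, which proves the upper bound in Theorem 1 in that range. Equation (6) follows from Theorem 2. ∎

## E. Phase-separated states

It remains to prove $e_\chi\le C\chi^{-7/4}$ for $R\ge4$, using injective states.

### 1. A single wall

Let $v\ne v'$ be vertices of $\Delta$ related by the reflection in a root. The vectors $|v\rangle$ and $|v'\rangle$ are the two ends of a spin-$J$ multiplet of the SU(2) subgroup of that root. All spin coherent states of this multiplet are coherent states of $G$.

**Lemma 9.** *For large $b$, there is a state of definite charge on $2b+4$ sites that begins with $|v\rangle$ and ends with $|v'\rangle$. Its total energy is at most $C/b$, and its Schmidt rank is at most $Cb^{1/3}$ at every bond.*

*Proof.* Put $w=b^{1/3}$. On the first $b+2$ sites, let $\phi_j$ be the spin coherent state with polar angle $\pi j/(b+1)$, for $j=0,\dots,b+1$. Use Eq. (C1), starting from $x=0$, with one-dimensional steps that count lowerings from $v$. The covariance assumption of Lemma 7 is automatic in one dimension.

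By Lemma 8, this part has energy at most $Cb(w^{-6}+b^{-2})\le C/b$. It uses $O(w)$ labels per bond. The total number $N$ of lowerings is within $w$ of a fixed value. Hence there is an integer $N_0$ such that $k=N-N_0$ always lies in $[0,2w+1]$.

To make the charge definite, append to the component with a given $k$ the normalized state proportional to

$$\Big(\sum_{j=0}^{b+1}g_jS_j^+\Big)^k|v'\cdots v'\rangle,\qquad g_j=\sin\frac{\pi j}{b+1}.$$

This part also needs $O(w)$ labels per bond, which record the number of raisings still to come. Both sites at the junction are in $|v'\rangle$, so the junction costs no energy.

To bound the energy of the appended state, split each spin $J$ into $2J$ spins $1/2$. The state assigns the amplitude $\prod_{i\in X}g_i$ to each set $X$ of $k$ raised spins. Let $E_k$ be the $k$th elementary symmetric polynomial of the $g_i^2$. For $k\ge1$,

$$\langle1-W_{ii'}\rangle\le(g_i-g_{i'})^2\frac{E_{k-1}}{E_k},\qquad kE_k\ge\Big(\sum_ig_i^2-k\Big)E_{k-1}\ge cbE_{k-1}.$$

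The interaction $h$ annihilates the spin-$2J$ multiplet of two sites. Its expectation is therefore at most $C$ times the sum of $\langle1-W_{ii'}\rangle$ over the constituent spins of these sites. This is at most $Ck/b^3$ per bond, or $Cw/b^2\le C/b$ in total. ∎

### 2. A cycle of domains

The vertices of $\Delta$ form one Weyl orbit. We can thus choose a closed tour through all of them in which consecutive vertices are related by a reflection. Place a wall from Lemma 9 at each transition, and a polarized product domain at each vertex.

The domain lengths can be chosen so that the total charge relative to $f$ vanishes. The vectors $v-f$ generate a subgroup of finite index in the lattice generated by the $\eta_s$. After repeating the tour a bounded number of times, the total wall charge lies in this subgroup. It is then canceled by an integer combination of the $v-f$ with coefficients $O(b)$.

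Because $f$ is rational and interior, there is also a relation $\sum_vn_v(v-f)=0$ with positive integers $n_v$. Adding about $b^{4/3}$ copies of this relation makes all domain lengths positive. Finally, repeat the whole pattern $p$ times.

The result is a state $\Phi$ on $M\asymp b^{4/3}$ sites, with $p\mid M$, total weight $Mf$ and total energy at most $C/b$. We cut the cycle inside a domain, so that $\Phi$ begins and ends with the same vector $|v_1\rangle$. Its Schmidt spaces $U_0,\dots,U_M$ have total dimension at most $C(M+b\cdot b^{1/3})\le Cb^{4/3}$.

Identify the one-dimensional spaces $U_M$ and $U_0$. Use $\bigoplus_{i\equiv j\ (\mathrm{mod}\ p)}U_i$ as the space on bond $j$, as in the standard direct-sum construction [15]. This gives a $p$-periodic iMPS with

$$\chi\le Cb^{4/3},\qquad e\le\frac C{bM}\le Cb^{-7/3}.$$

Choosing $b$ to be a small constant times $\chi^{3/4}$ gives $e\le C\chi^{-7/4}$.

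### 3. Injectivity

For a large multiple $M'$ of $p$, the vector $M'f$ is a sum of $M'$ weights in which every weight occurs at least $cM'$ times. To see this, round a strictly positive convex combination and correct $O(1)$ entries. Choose $M'\equiv p\pmod M$ with $cM'>M$ and $M'\le CM$.

There are at least three distinct weights. We can therefore arrange corresponding basis vectors into a word whose first and last letters differ from $v_1$, and which begins with a run of more than $M$ copies of a letter that occurs nowhere else in it.

Attach this word as a second loop at $U_0$, entered with amplitude $1/M$. Multiply the amplitude for entering the first loop by $\sqrt{1-M^{-2}}$. The tensor remains isometric, because the loops differ in their first letters and in their last letters. The change adds $O(M)$ bond states and $O(M^{-2})$ to the energy density, so it preserves the bounds above.

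The long run can be read only at the start of the second loop. The matrix product along that loop's word is thus a nonzero multiple of the projector onto $U_0$. Combinations of words lead from $U_0$ to every vector of either loop and back, and the two loop lengths have greatest common divisor $p$. Products of any sufficiently large length divisible by $p$ therefore span all matrices on the bond space.

The iMPS is injective, and the proof of Theorem 1 is complete. ∎
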